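\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\nn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\spn}{span}
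\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Short proofs on separated sets and Auerbach systems]{Short proofs on separated sets\\ and Auerbach systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\'ajek, Kania, and Russo showed, under the Continuum Hypothesis, that $c_0(\omega_1)$ has an equivalent norm with no uncountable Auerbach system. We prove this in less than a page, by the Baire category theorem and linear algebra. A separate argument then removes the Continuum Hypothesis. We also give short proofs of the other principal results of their paper, which concern symmetrically separated subsets of unit spheres. In particular, the cardinal bound that guarantees an uncountable symmetrically $(1+)$-separated set drops by one exponential, and super-reflexive spaces are handled without projectional resolutions.
\end{abstract}
\maketitle

\section{Introduction}
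By Kottman's theorem \cite{Kottman}, every infinite-dimensional Banach space has infinitely many unit vectors at mutual distances greater than $1$. Elton and Odell \cite{EO} showed that the distances can be kept above $1+\e$. For non-separable spaces one would like uncountably many such vectors. Kania and Kochanek \cite{KK} found them in several classes of spaces, while Koszmider \cite{KoSpheres} built a space of density continuum in which they do not exist. H\'ajek, Kania, and Russo \cite{HKR} tied the problem to Auerbach systems, and summarised their results in three theorems. Our purpose is to prove these theorems as simply as we can. We keep their lettering, and we use no result of \cite{HKR} without proof.\smallskip

The first theorem concerns large spaces. The terminology is explained in Section~\ref{sec:prelim}.

\begin{theorema}${}$
\begin{enumerate}
\item If $w^*\text{-}\dens X^*>2^{\cc}$, then each of $S_X$ and $S_{X^*}$ has an uncountable symmetrically $(1+)$-separated subset.
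\item The same conclusion holds if $X$ is WLD and $\dens X>\cc$.
\item No $(1+)$-separated subset of $S_{c_0(\Gamma)}$ has more than $\omega_1$ elements.
\end{enumerate}
\end{theorema}

In \cite{HKR}, clause (i) is proved for $w^*\text{-}\dens X^*>2^{2^{\cc}}$. There one chooses a norming functional for every difference of two terms of a long sequence, and then colours triples. Colouring pairs is enough: if a homogeneous sequence is not already separated, then the differences of its consecutive terms are normed by functionals that have already been chosen. The arguments for (ii) and (iii) are those of \cite{HKR}, condensed.\smallskip

Under reflexivity assumptions, the separated set can be as large as the density allows.

\begin{theoremb}
Let $X$ be an infinite-dimensional quasi-reflexive Banach space.
\begin{enumerate}
\item $S_X$ has a symmetrically $(1+)$-separated subset of cardinality $\dens X$.
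\item If $\kappa\leq\dens X$ has uncountable cofinality, then for some $\e>0$ the sphere $S_X$ has a symmetrically $(1+\e)$-separated subset of cardinality $\kappa$.
\item If $X$ is super-reflexive, then the conclusion of \textup{(ii)} holds for $\kappa=\dens X$, whatever its cofinality.
\end{enumerate}
\end{theoremb}

For (i) and (ii) we follow the recursion of \cite{HKR}, with small slices in place of exposed points. The original proof of (iii) uses a projectional resolution of the identity, the Gurarii--James inequality, and an operator into $\ell_p(\Gamma)$. We compare the given norm directly with a uniformly convex one.\smallskip

The last theorem contains the hardest result of \cite{HKR}, which is our main target.

\begin{theoremc}${}$
\begin{enumerate}
\item A WLD space $X$ with $\dens X>\omega_1$ has a subspace of density $\dens X$ with an Auerbach basis.
\item \textup{(CH)} There is an equivalent norm on $c_0(\omega_1)$ that admits no uncountable Auerbach system.
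\end{enumerate}
\end{theoremc}

Clause (i) is a direct application of Hajnal's free set theorem, and we reproduce it from \cite{HKR}. For (ii) we borrow the shape of their norm, $\sup_\alpha|\p_\alpha(x)|$, where the $\p_\alpha$ are small perturbations of the coordinate functionals. The proof in \cite{HKR} goes on to describe the dual ball, to put the supports of a hypothetical Auerbach system into one of two normal forms, and to exclude each form by a transfinite induction on determinants of power series. H\'ajek and Russo \cite{HR} later adapted that method to obtain, under CH, dense subspaces of WLD spaces of density $\omega_1$ without uncountable biorthogonal systems.

None of these steps is needed. We diagonalise against infinite-dimensional subspaces, where \cite{HKR} diagonalises against finite sets of vectors. The contradiction then comes from counting dimensions. The closest precedent we know for this diagonalisation is the CH construction of overcomplete sets by Russo and Somaglia \cite{RS}, which avoids hyperplanes. The complete proof of Theorem C(ii) consists of Propositions \ref{prop:norm} and \ref{prop:CH}. It is independent of the rest of the paper and works over both scalar fields.\smallskip

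This proof uses CH only to produce a family of functionals with one linear-algebraic property. With more work, such a family can be found outright.

\begin{theoremd}
Theorem \textup{C(ii)} holds in \textup{ZFC}. Also in \textup{ZFC}, the space $\ell_2(\omega_1)$ has a dense linear subspace with no uncountable biorthogonal system.
\end{theoremd}

As far as we know, both assertions are new. Koszmider's ZFC space without uncountable Auerbach systems \cite{KoSpheres} is not WLD. The existence in ZFC of a non-separable normed space without uncountable biorthogonal systems was left open in \cite{HR}. Theorem D is not used in the proofs of Theorems A--C.

\section{Notation and preliminaries}\label{sec:prelim}
Scalars are real or complex. We write $S_X$ and $B_X$ for the unit sphere and the closed unit ball of $X$, and $\cc$ for the cardinality of the continuum. The symbol $\spn$ denotes the algebraic linear span, and dimension means algebraic dimension.

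A set is \emph{$(1+)$-separated} if $\|x-y\|>1$ for all distinct $x,y$ in it. It is \emph{symmetrically $(1+)$-separated} if $\|x\pm y\|>1$, and \emph{symmetrically $(1+\e)$-separated} if $\|x\pm y\|\geq1+\e$, for all such $x,y$. An \emph{Auerbach system} is a family $(e_i;\p_i)_{i\in I}$ in $S_X\times S_{X^*}$ with $\p_i(e_j)=\delta_{ij}$. An \emph{M-basis} is a biorthogonal system whose vectors span a dense subspace and whose functionals separate points. An \emph{Auerbach basis} is an Auerbach system that is an M-basis.

\subsection{Classes of Banach spaces}\label{sec:classes}
A space $X$ is \emph{weakly Lindel\"of determined} (WLD) if and only if it has an M-basis such that each $\p\in X^*$ vanishes on all but countably many vectors of the basis \cite[Theorem 5.37]{HMVZ}.

A space $X$ is \emph{quasi-reflexive} if $\dim X^{**}/X<\infty$. Each separable closed subspace $Z$ of such a space is quasi-reflexive, so it embeds into the separable dual space $Z^{**}$. Hence $X$ has the Radon--Nikodym property, and every non-empty bounded subset of $X$ has slices of arbitrarily small diameter; see \cite[Chapter 5]{BL}. By Enflo's theorem \cite{Enflo}, every super-reflexive space has an equivalent uniformly convex norm.

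\subsection{Infinitary combinatorics}\label{sec:comb}
We use the following classical results; see \cite{EHMR,Kunen}.
\begin{itemize}
\item \emph{The Erd\H{o}s--Rado theorem.} If $\kappa$ is infinite and the pairs from $(2^\kappa)^+$ are coloured with at most $\kappa$ colours, then some set of cardinality $\kappa^+$ has all its pairs of one colour.
\item \emph{Hajnal's theorem.} If $\kappa>\omega_1$ and $f(\alpha)$ is a countable subset of $\kappa$ for each $\alpha<\kappa$, then there is $H\subseteq\kappa$ of cardinality $\kappa$ with $\beta\notin f(\alpha)$ for all distinct $\alpha,\beta\in H$.
\item \emph{The $\Delta$-system lemma.} Given finite sets $N_\alpha$ $(\alpha<\omega_2)$, there are a set $\Delta$ and $\omega_2$ indices such that $N_\alpha\cap N_\beta=\Delta$ for any two distinct ones among them.
\item \emph{Coherent injections} (for Theorem D only). There are injections $t_\alpha\colon\alpha\to\{1,2,\dots\}$ $(\alpha<\omega_1)$, any two of which differ at only finitely many points of their common domain. In particular, $\{t_\alpha|_\gamma\colon\gamma\leq\alpha<\omega_1\}$ is countable for each $\gamma<\omega_1$. See also \cite[Section 3]{KoOver}.
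\end{itemize}

\section{Combinatorial arguments}
\subsection{From Auerbach systems to separated sets}
The next lemma and proposition are a rearrangement of \cite[Proposition 3.4]{HKR}. We isolate the lemma because it is used three times.

\begin{lemma}\label{lem:shift}
Let $A\subseteq S_X$ be uncountable and $(1+)$-separated, and suppose that $\|x+y\|>1$ holds either for all pairs of distinct points of $A$ or for none. Suppose also that $\p(e)=1$ and $\p=0$ on $A\setminus\{e\}$ for some $e\in A$ and $\p\in S_{X^*}$. Then $S_X$ has an uncountable symmetrically $(1+)$-separated subset.
\end{lemma}
\begin{proof}
In the first case take $A$. In the second take the vectors $e+x$, $x\in A\setminus\{e\}$. They lie in $B_X$, and $\p$ equals $1$ on each of them. So they are unit vectors, and the sum of any two has norm $2$. Their differences are differences of points of $A$.
\end{proof}

\begin{proposition}\label{prop:auerbach}
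If $X$ has an Auerbach system of cardinality $\cc^+$, then each of $S_X$ and $S_{X^*}$ has an uncountable symmetrically $(1+)$-separated subset.
\end{proposition}
\begin{proof}
Exchanging vectors and functionals gives an Auerbach system in $X^*$, so it is enough to treat $X$. By the Erd\H{o}s--Rado theorem there is a subsystem $(e_\alpha;\p_\alpha)_{\alpha<\omega_1}$ in which each of the inequalities $\|e_\alpha-e_\beta\|>1$ and $\|e_\alpha+e_\beta\|>1$ holds for all pairs or for none. If the first one holds, apply Lemma \ref{lem:shift}.

Otherwise, for $0<\beta<\omega_1$ choose weights $c_{\beta\alpha}>0$ $(\alpha<\beta)$ with sum $1$ and with $c_{\beta0}>1/2$. Put $x_\beta=\sum_{\alpha<\beta}c_{\beta\alpha}(e_\beta-e_\alpha)$. Then $\|x_\beta\|\leq1=\p_\beta(x_\beta)$, so $x_\beta\in S_X$. For $0<\alpha<\beta$ we have
\[
\p_\alpha(x_\alpha-x_\beta)=1+c_{\beta\alpha}>1,\qquad |\p_0(x_\alpha+x_\beta)|=c_{\alpha0}+c_{\beta0}>1.\qedhere
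\]
\end{proof}

\begin{proof}[Proof of Theorem \textup{A(i)}]
No set of at most $2^\cc$ functionals separates the points of $X$. We can therefore choose recursively $e_\alpha\in S_X$ and $\p_\alpha\in S_{X^*}$, for $\alpha<(2^\cc)^+$, such that $\p_\alpha(e_\alpha)=1$ and $\p_\alpha(e_\beta)=0$ whenever $\alpha<\beta$. Colour the pair $\alpha<\beta$ by the five numbers
\[
\p_\beta(e_\alpha),\qquad\|e_\alpha\pm e_\beta\|,\qquad\|\p_\alpha\pm\p_\beta\|.
\]
By the Erd\H{o}s--Rado theorem, after passing to a subfamily and re-indexing it increasingly, we may assume that these numbers are constant for $\alpha<\beta<\cc^+$. Let $L$ be the set of limit ordinals below $\cc^+$.

If $\|e_0-e_1\|\leq1$, then $(e_\alpha-e_{\alpha+1};\p_\alpha)_{\alpha\in L}$ is an Auerbach system. Indeed, $\p_\beta(e_\alpha-e_{\alpha+1})$ equals $1$ for $\beta=\alpha$, is $0-0$ for $\beta<\alpha$, and is a difference of two equal numbers for $\beta>\alpha+1$. In the same way, if $\|\p_0-\p_1\|\leq1$, then $(e_{\alpha+1};\p_{\alpha+1}-\p_\alpha)_{\alpha\in L}$ is an Auerbach system. In both cases Proposition \ref{prop:auerbach} finishes the proof.

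In the remaining case, Lemma \ref{lem:shift} applies in $X$ to $\{e_\alpha\}_{\alpha\leq\omega_1}$, with the point $e_0$ and the functional $\p_0$. It also applies in $X^*$ to $\{\p_\alpha\}_{\alpha\leq\omega_1}$, with the point $\p_{\omega_1}$ and the functional $e_{\omega_1}$.
\end{proof}

\subsection{WLD spaces and $c_0(\Gamma)$}
\begin{proof}[Proof of Theorems \textup{C(i)} and \textup{A(ii)}]
Let $\kappa=\dens X>\omega_1$. Take an M-basis $(e_\alpha;e_\alpha^*)_{\alpha<\kappa}$ as in Section \ref{sec:classes}, with $\|e_\alpha\|=1$, and choose $\p_\alpha\in S_{X^*}$ with $\p_\alpha(e_\alpha)=1$. Hajnal's theorem, applied to $f(\alpha)=\{\beta\colon\p_\alpha(e_\beta)\neq0\}$, gives a set $H$ of cardinality $\kappa$ such that $(e_\alpha;\p_\alpha)_{\alpha\in H}$ is an Auerbach system. The closed span $Y$ of its vectors has density $\kappa$. On $Y$ we have $e_\alpha^*=\p_\alpha$ for $\alpha\in H$ and $e_\alpha^*=0$ for $\alpha\notin H$, so the system is an Auerbach basis of $Y$. This proves C(i). If $\kappa>\cc$, then Proposition \ref{prop:auerbach} applies and gives A(ii).
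\end{proof}

\begin{proof}[Proof of Theorem \textup{A(iii)}]
Given $x_\alpha\in S_{c_0(\Gamma)}$ $(\alpha<\omega_2)$, we find $\alpha\neq\beta$ with $\|x_\alpha-x_\beta\|\leq1$. The sets $N_\alpha=\{\gamma\colon|x_\alpha(\gamma)|>1/2\}$ are finite. Passing to $\omega_2$ of the indices, we may assume that they form a $\Delta$-system with root $\Delta$ and, by compactness, that any two of the vectors differ by at most $1$ on $\Delta$. The sets $N_\beta\setminus\Delta$ are pairwise disjoint, so
\[
f(\alpha)=\{\beta\colon(N_\beta\setminus\Delta)\cap\supp x_\alpha\neq\varnothing\}
\]
is countable. By Hajnal's theorem there are $\alpha\neq\beta$ with $\beta\notin f(\alpha)$ and $\alpha\notin f(\beta)$. At each $\gamma\notin\Delta$, either one of $x_\alpha(\gamma)$, $x_\beta(\gamma)$ is zero, or both have modulus at most $1/2$. Hence $\|x_\alpha-x_\beta\|\leq1$.
\end{proof}

\section{Geometric arguments}
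In this section $X$ is infinite-dimensional and quasi-reflexive, and $\lambda=\dens X$. Neither the hypotheses nor the conclusions of Theorem B are affected by passing to the underlying real space, so we assume that the scalars are real. Let $\mathcal Y$ be the family of all intersections of kernels of fewer than $\lambda$ functionals on $X$.

\begin{lemma}\label{lem:nonzero}
Every member of $\mathcal Y$ is non-zero.
\end{lemma}
\begin{proof}
Suppose that $\Phi\subseteq X^*$ separates the points of $X$. Then $\Phi$ is infinite. Its annihilator in $X^{**}$ meets $X$ trivially, so it is finite-dimensional. Thus the closed span of $\Phi$ has finite codimension in $X^*$, and $\lambda\leq\dens X^*\leq|\Phi|$.
\end{proof}

\subsection{Small slices}
\begin{proof}[Proof of Theorem \textup{B(i)} and \textup{B(ii)}]
Let $Y\in\mathcal Y$. Choose $\p\in X^*$ with $\|\p|_Y\|=1$ and $a\in(0,1)$ such that the slice $S=\{y\in B_Y\colon\p(y)>a\}$ has diameter at most $1/2$. Choose $x\in S_Y$ and $\e\in(0,1)$ with $\p(x)>(1+\e)a$. Then
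\begin{equation}\label{eq:slice}
\|x+y\|>1+\e\qquad(y\in S_Y\cap\ker\p).
\end{equation}
Otherwise $x/(1+\e)$ and $(x+y)/(1+\e)$ would be points of $S$ at distance greater than $1/2$.

For $\alpha<\lambda$, recursively choose $x_\alpha,\p_\alpha,\e_\alpha$ satisfying \eqref{eq:slice} for $Y=\bigcap_{\beta<\alpha}\ker\p_\beta$. Then $\|x_\alpha\pm x_\beta\|>1+\e_\alpha$ whenever $\alpha<\beta$, which proves (i). If $\kappa\leq\lambda$ has uncountable cofinality, then for some $n$ there are $\kappa$ indices $\alpha<\kappa$ with $\e_\alpha\geq1/n$. This proves (ii).
\end{proof}

\subsection{Super-reflexive spaces}
The argument below stabilises the ratio of two norms, in the manner of James \cite{James}. A similar stabilisation is applied in \cite{HKR} to the operator into $\ell_p(\Gamma)$.

\begin{proof}[Proof of Theorem \textup{B(iii)}]
Let $|\cdot|$ be an equivalent uniformly convex norm. Fix $\delta\in(0,1)$ such that $|u|,|v|\leq1$ and $|u-v|\geq1/6$ imply $|(u+v)/2|\leq1-\delta$. Fix $\eta\in(0,1/2)$ so small that
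\[
1+\e:=\frac{1-\eta}{(1+\eta)(1-\delta)}>1.
\]
For $Y\in\mathcal Y$ put $\rho(Y)=\sup\{|y|\colon y\in Y,\ \|y\|=1\}$. By Lemma \ref{lem:nonzero} we may rescale $|\cdot|$ so that $\inf_{\mathcal Y}\rho=1$; this does not affect $\delta$. Fix $Y\in\mathcal Y$ with $\rho(Y)\leq1+\eta$.

For $\alpha<\lambda$, the space $Y\cap\bigcap_{\beta<\alpha}\ker\p_\beta$ will belong to $\mathcal Y$. So we can recursively choose in it a vector $x_\alpha$ with $\|x_\alpha\|=1$ and $|x_\alpha|>1-\eta$, and then a functional $\p_\alpha$ with $|\p_\alpha|=1$ and $\p_\alpha(x_\alpha)=|x_\alpha|$.

Let $\alpha<\beta$ and $r=|x_\alpha\pm x_\beta|$. Then $|x_\alpha|=\p_\alpha(x_\alpha\pm x_\beta)\leq r\leq3$. The vectors $u=x_\alpha/r$ and $v=(x_\alpha\pm x_\beta)/r$ satisfy $|u|,|v|\leq1$ and $|u-v|\geq1/6$. Hence
\[
1-\delta\geq\p_\alpha\Big(\frac{u+v}2\Big)\geq\frac{1-\eta}{r},
\qquad\text{and so}\qquad
\|x_\alpha\pm x_\beta\|\geq\frac r{1+\eta}\geq1+\e.\qedhere
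\]
\end{proof}

\section{Renorming $c_0(\omega_1)$ without uncountable Auerbach systems}
Let $e_\alpha^*$ be the coordinate functionals in $\ell_1(\omega_1)=c_0(\omega_1)^*$. For a linear subspace $V$ of $c_0(\omega_1)$, let $V^\perp$ be its annihilator in $\ell_1(\omega_1)$.

\begin{definition}
A family $(\p_\alpha)_{\alpha<\omega_1}$ in $\ell_1(\omega_1)$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $\|\p_\alpha-e_\alpha^*\|_1\leq1/4$ for every $\alpha$;
\item[(b)] $V^\perp\cap\spn\{\p_\alpha\}_{\alpha<\omega_1}$ has at most countable dimension whenever $V\subseteq c_0(\omega_1)$ is a linear subspace of dimension $\aleph_0$.
\end{enumerate}
\end{definition}

\subsection{The norm}
\begin{proposition}\label{prop:norm}
If $(\p_\alpha)_{\alpha<\omega_1}$ is admissible, then $\nn x=\sup_\alpha|\p_\alpha(x)|$ is an equivalent norm on $c_0(\omega_1)$ that admits no uncountable Auerbach system.
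\end{proposition}
\begin{proof}
By (a) we have $|\p_\alpha(x)-x(\alpha)|\leq\frac14\|x\|_\infty$, so $\frac34\|x\|_\infty\leq\nn x\leq\frac54\|x\|_\infty$.

Suppose that $g(u)=\nn g=\nn u=1$. The set $F=\{\alpha\colon|u(\alpha)|>1/3\}$ is finite. Since $\|u\|_\infty\leq4/3$, we have $|\p_\alpha(u)|\leq2/3$ for $\alpha\notin F$. Hence $\nn{u+y}\leq1$, and so $|1+g(y)|\leq1$, for every $y\in\bigcap_{\alpha\in F}\ker\p_\alpha$ with $\nn y\leq1/3$. Multiplying $y$ by scalars of modulus one, we see that $g(y)=0$. Thus $g$ vanishes on $\bigcap_{\alpha\in F}\ker\p_\alpha$, which means that $g\in\spn\{\p_\alpha\}_{\alpha\in F}$.

Now let $(u_\xi;g_\xi)_{\xi<\omega_1}$ be an Auerbach system, and put $V=\spn\{u_n\}_{n<\omega}$. The functionals $g_\xi$ with $\omega\leq\xi<\omega_1$ are linearly independent and lie in $V^\perp$. By the preceding paragraph they also lie in $\spn\{\p_\alpha\}_{\alpha<\omega_1}$. This contradicts (b).
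\end{proof}

\subsection{The functionals under CH}
\begin{proposition}[CH]\label{prop:CH}
There is an admissible family.
\end{proposition}
\begin{proof}
The space $c_0(\omega_1)$ has cardinality $\cc$, so it has $\cc^{\aleph_0}=\omega_1$ linear subspaces of dimension $\aleph_0$. List them as $(V_\xi)_{\xi<\omega_1}$. Suppose that $\p_\beta$ has been chosen for all $\beta<\alpha$. The sets
\[
V_\xi^\perp+\spn\{\p_\beta\}_{\beta\in F}\qquad(\xi\leq\alpha,\ F\subseteq\alpha\text{ finite})
\]
are countably many closed subspaces of $\ell_1(\omega_1)$. They are proper, because each $V_\xi^\perp$ has infinite codimension. By Baire's theorem we can choose $\p_\alpha$ outside all of them, with $\|\p_\alpha-e_\alpha^*\|_1\leq1/4$.

Suppose that a non-trivial linear combination of the $\p_\beta$ lies in $V_\xi^\perp$, and let $\alpha$ be the largest index with a non-zero coefficient. Then $\p_\alpha\in V_\xi^\perp+\spn\{\p_\beta\}_{\beta<\alpha}$, which forces $\alpha<\xi$. So $V_\xi^\perp\cap\spn\{\p_\alpha\}_{\alpha<\omega_1}\subseteq\spn\{\p_\alpha\}_{\alpha<\xi}$, and (b) holds.
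\end{proof}

Propositions \ref{prop:norm} and \ref{prop:CH} prove Theorem C(ii). The proofs of Theorems A, B, and C are now complete.

\subsection{The functionals in ZFC}
For Theorem D we return to functionals given by power series, an idea of Klee \cite{Klee} that is also used in \cite{HKR,HR}. Koszmider \cite{KoOver} combined such series with coherent injections to obtain overcomplete sets in ZFC, and we use his formula. He needs only the identity theorem in one variable. We have to deal with linear combinations, and hence with several variables, so we take the parameters from a very thin Cantor set. The set is modelled on von Neumann's algebraically independent numbers \cite{vN}. For related perfect sets that avoid smooth curves, see Hart and Kunen \cite{HK}.

\begin{lemma}\label{lem:thin}
There is an uncountable set $P\subseteq[0,1/7]$ with the following property. Let $D$ be a real-analytic scalar function on $(-1,1)^N$. Suppose that $D$ vanishes at uncountably many points of $P^N$, and that the coordinates of these points, taken all together, are distinct. Then $D=0$.
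\end{lemma}
\begin{proof}
For a finite binary string $s$, let $k(s)$ be the integer whose binary expansion is $1$ followed by $s$, and put $r(s)=8^{-k(s)!}$. For $b\in\{0,1\}^\omega$ define
\[
p(b)=\sum_{n\geq0}b(n)\,r(b|_n)\in[0,1/7].
\]
If $b\neq b'$ and $s$ is their longest common initial segment, then comparison with a geometric series gives
\begin{equation}\label{eq:gap}
\tfrac67r(s)\leq|p(b)-p(b')|\leq\tfrac87r(s).
\end{equation}
So $p$ is injective. Let $P$ be its range.

An uncountable subset of a compact metric space has a non-isolated point. Hence there are tuples $(b_i)_{i\leq N}$ and $(b_i^m)_{i\leq N}$ $(m\in\N)$ such that the $b_i$ are distinct, $b_i\neq b_i^m\to b_i$ for each $i$, and $D(p(b_1^m),\dots,p(b_N^m))=0$. Let $s_i^m$ be the longest common initial segment of $b_i$ and $b_i^m$. The lengths of these strings tend to infinity, so $s_1^m,\dots,s_N^m$ are distinct for large $m$. After passing to a subsequence and permuting the variables, we have $k(s_1^m)<\dots<k(s_N^m)$. Then $r(s_{i+1}^m)\leq r(s_i^m)^{k(s_i^m)+1}$. By \eqref{eq:gap}, the numbers $h_i=p(b_i^m)-p(b_i)$, in which we suppress $m$, satisfy
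\begin{equation}\label{eq:scales}
0\neq h_i\to0,\qquad h_{i+1}=o(|h_i|^q)\quad\text{for every }q\in\N\qquad(m\to\infty).
\end{equation}

We claim that for every non-zero convergent power series $G$ in $n$ variables, $1\leq n\leq N$, there is $q$ such that $|G(h_1,\dots,h_n)|\geq|h_n|^q$ for large $m$. Write
\[
G(z)=z_n^j\big(G_0(z_1,\dots,z_{n-1})+z_nG_1(z)\big),\qquad G_0\neq0.
\]
Then $|G_0(h_1,\dots,h_{n-1})/h_n|\to\infty$. For $n=1$ this holds because $G_0$ is a non-zero constant, and for $n>1$ it follows from \eqref{eq:scales} by induction on $n$. As $G_1$ is bounded near $0$, the claim holds with $q=j+1$.

The Taylor series of $D$ at $(p(b_1),\dots,p(b_N))$ vanishes at $(h_1,\dots,h_N)$ for large $m$. By the claim it is the zero series, so $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{D}]
Take distinct numbers $\lambda_\alpha\in P$ $(\alpha<\omega_1)$ and the injections $t_\alpha$ of Section \ref{sec:comb}, and put
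\[
\p_\alpha=e_\alpha^*+\sum_{\xi<\alpha}\lambda_\alpha^{t_\alpha(\xi)}e_\xi^*.
\]
Condition (a) holds because $\sum_{n\geq1}7^{-n}=1/6$. To check (b), let $V$ have dimension $\aleph_0$, and choose $\gamma<\omega_1$ such that every $v\in V$ is supported in $[0,\gamma)$. It suffices to find a countable set $C$ such that the restrictions $\p_\alpha|_V$ $(\alpha\notin C)$ are linearly independent. For then $V^\perp$ meets $\spn\{\p_\alpha\}_{\alpha\notin C}$ trivially, and the latter space has at most countable codimension in $\spn\{\p_\alpha\}_{\alpha<\omega_1}$.

Suppose that there is no such $C$. By recursion we obtain uncountably many pairwise disjoint finite sets $\{\alpha_1<\dots<\alpha_N\}\subseteq[\gamma,\omega_1)$ for which $\p_{\alpha_1}|_V,\dots,\p_{\alpha_N}|_V$ are linearly dependent. Keeping uncountably many of them, we may assume that $N$ and the maps $\tau_i=t_{\alpha_i}|_\gamma$ are the same for all these sets. For $z\in(-1,1)$ define linear functionals on $V$ by
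\[
T_i(z)v=\sum_{\xi<\gamma}v(\xi)z^{\tau_i(\xi)},
\]
so that $\p_{\alpha_i}|_V=T_i(\lambda_{\alpha_i})$. If $v\neq0$, then $T_i(z)v$ is a non-zero power series in $z$ with bounded coefficients, since $\tau_i$ is injective. So for each $i$ the functionals $T_i(z)$ separate the points of $V$, and therefore span an infinite-dimensional space. Hence we can successively choose $w_1,\dots,w_N\in(-1,1)$ such that $T_1(w_1),\dots,T_N(w_N)$ are linearly independent. We can then choose $v_1,\dots,v_N\in V$ such that the analytic function
\[
D(z_1,\dots,z_N)=\det\big(T_i(z_i)v_j\big)_{i,j=1}^N
\]
is non-zero at $(w_1,\dots,w_N)$. But $D$ vanishes at each of the tuples $(\lambda_{\alpha_1},\dots,\lambda_{\alpha_N})$, contrary to Lemma \ref{lem:thin}. So the family is admissible, and Proposition \ref{prop:norm} gives the first assertion.

For the second, regard $E=\spn\{\p_\alpha\}_{\alpha<\omega_1}$ as a subspace of $\ell_2(\omega_1)$. Every bounded functional on $E$ has the form $g\mapsto g(v)$ for some $v\in\ell_2(\omega_1)\subseteq c_0(\omega_1)$. If $v\neq0$ and $\alpha=\min\supp v$, then $\p_\alpha(v)=v(\alpha)\neq0$, so $E$ is dense. Finally, an uncountable biorthogonal system in $E$ would give $g_\xi\in E$ and $u_\xi\in c_0(\omega_1)$ $(\xi<\omega_1)$ with $g_\xi(u_\zeta)=\delta_{\xi\zeta}$. This contradicts (b) for $V=\spn\{u_n\}_{n<\omega}$.
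\end{proof}

\end{document}
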